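\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{note}{Note}
\theoremstyle{definition}
\newtheorem{definition}[note]{Definition}
\newtheorem{remark}[note]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectral synthesis and Dedekind zeros]{Failure of spectral synthesis for the zeros of Dedekind zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burnol attached to the Riemann zeros two dual systems, each complete and minimal in a Sonine space. Such systems exist for every number field $K$, and every vector has a formal expansion over the zeros of $\zeta_K$. We show that this expansion need not represent the vector in any sense. For every Galois field of large enough degree, some vector lies outside the closed span of the terms of its own expansion. The cause is the distribution of the large values of $\zeta_K$ on the critical line. For $\QQ$, and for fields with a doubly transitive Galois group, we give an explicit method which sums every expansion in norm. We use the Riemann hypothesis for Dedekind zeta functions, of which proofs have recently appeared.
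\end{abstract}

\maketitle

\section{Series of residues over the zeros, and the problem of synthesis}

Series over the Riemann zeros with $\zeta'(\rho)$ in the denominator go back to Ramanujan \cite[IX.8]{tit}. Burnol \cite{bur} found a Hilbert space in which they are biorthogonal expansions. This is the extended Sonine space $L_1$ of the square integrable functions which, together with their cosine transform, are constant on $(0,1)$. He proved that the evaluators at the non-trivial zeros are complete and minimal there, and that so is the dual system of the functions $\zeta(s)/(s-\rho)^l$. For Mellin transforms $G$ in a dense subspace he obtained
\begin{equation}\label{eq:ram}
G(s)=\sum_\rho\frac{G(\rho)}{\zeta'(\rho)}\,\frac{\zeta(s)}{s-\rho},
\end{equation}
where we write the zeros as if they were simple.

The two completeness statements say that a vector is determined by its expansion, and that the finite expansions are dense. They do not say that a vector can be recovered from the terms which occur in its own expansion. That property is called \emph{spectral synthesis}, or hereditary completeness. Any summation method for \eqref{eq:ram} requires it, and one would expect it of a spectral theory of the zeros.

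The first compact operator with a complete set of eigenvectors and without synthesis is due to Hamburger. For exponentials and for reproducing kernels the problem was solved by Baranov, Belov and Borichev \cite{bbb1,bbb2}, to whom we refer for its history. They showed that, apart from two special classes, every de~Branges space contains a complete and minimal system of kernels, with complete dual system, for which synthesis fails. Their sets of points are built for that purpose. In the other direction, Belov and Lyubarskii \cite{bl} gave summation methods for exponentials under a Muckenhoupt condition on the generating function. These results do not decide the question when the points are imposed by arithmetic.

We study it for Dedekind zeta functions, and find that both answers occur.

\begin{note}\label{note:erh}
We use throughout the Riemann hypothesis for Dedekind zeta functions. For abelian fields it follows from the Alp\"oge--Claude theorem on Dirichlet $L$-functions (see \cite{banks}). Proofs for all number fields are given in \cite{openai,liu}. These works are very recent and we use only their conclusion, which the reader may prefer to regard as a hypothesis of our theorems.
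\end{note}

\section{The Sonine space of a number field}

Let $K$ be a number field. We put $F(s)=\zeta_K(s)$ and $Z(t)=F(\frac12+it)$, and we write $s=\sigma+it$. Implied constants may depend on $K$. In the functional equation $F(s)=\chi(s)F(1-s)$ the factor $\chi$ is holomorphic for $\sigma<1$, and $|\chi(s)|\asymp|t|^{[K:\QQ](1/2-\sigma)}$ for large $|t|$ in vertical strips. The map
\[
\cF G(s)=\chi(s)G(1-s)
\]
is a unitary involution of $L^2$ of the critical line. Let $\HH^2$ be the Hardy space of the half-plane $\sigma>\frac12$.

\begin{definition}
The Sonine space $\cH$ of $K$ consists of the functions $G$ such that both $G$ and $\cF G$ belong to $\frac{s}{s-1}\HH^2$.
\end{definition}

For $K=\QQ$ this is the space of Mellin transforms of $L_1$ \cite[\S4]{bur}. An element $G$ of $\cH$ continues across the critical line by $G(s)=\chi(s)\,\cF G(1-s)$, as the two boundary values agree. Thus
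\begin{equation}\label{eq:sym}
(G/F)(1-s)=(\cF G/F)(s).
\end{equation}
So $G/F$ has no poles except at the non-trivial zeros $\rho$, and it is bounded for $|\sigma-\frac12|\geq\frac32$.

On a vertical line with $\sigma\geq\frac12-1/\log T$, the $L^2$ norm of $G$ over $|t|\asymp T$ is $\ll\|G\|$. The mean value inequality on discs of radius $1/\log T$ therefore gives $G(s)\ll|t|\,\|G\|$ for $\sigma\geq\frac12$ and $|t|\geq2$, and also
\begin{equation}\label{eq:bessel}
\sum_j|G(\tfrac12\pm it_j)|^2\ll\|G\|^2\log T
\end{equation}
for points $t_j\in[T,2T]$ at mutual distances at least $1$. In the same way the \emph{evaluators} $G\mapsto G^{(l)}(\rho)$, $0\leq l<m_\rho$, are continuous. Here $m_\rho$ is the multiplicity of $\rho$.

\begin{definition}
The \emph{rank} $n=n(K)$ is the number of fields in the decomposition of $K\otimes_\QQ K$. Equivalently, it is the number of Galois orbits on ordered pairs of embeddings of $K$.
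\end{definition}

A Galois field has $n=[K:\QQ]$. We have $n=2$ exactly when $K\neq\QQ$ and the Galois group of the normal closure is doubly transitive on the embeddings. Let $a(p)$ be the number of primes of degree one above $p$. The prime ideal theorem for the factors of $K\otimes K$ gives
\begin{equation}\label{eq:pit}
\sum_{p\leq x}a(p)^2\log p=nx+O(x^{2/3}).
\end{equation}
We also use the moment bound of Durkan, Karak and Mahatab \cite{dkm}, valid for each $q>0$ under the hypothesis of Note \ref{note:erh}:
\begin{equation}\label{eq:mom}
\int_0^T|Z(t)|^{2q}\,dt\ll_qT(\log T)^{nq^2}.
\end{equation}
The exact power of $\log T$ matters only in Theorem \ref{thmC}.

A function of the Smirnov class of a half-plane with square integrable boundary values is in the Hardy space. Since $(s-1)F(s)$ has polynomial growth in $\sigma\geq\frac12$, it follows from \eqref{eq:mom} that the \emph{fractions} $F(s)/(s-\rho)^l$, $1\leq l\leq m_\rho$, belong to $\cH$.

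\section{Statements of synthesis and of its failure}

Burnol's theorem holds for every field:

\begin{theorem}\label{thmA}
The evaluators are complete and minimal in $\cH$, and so are the fractions.
\end{theorem}

\begin{definition}
Given integers $0\leq k_\rho\leq m_\rho$, let $\cH(k)$ be the closed subspace of those $G\in\cH$ for which $G/F$ has a pole of order at most $k_\rho$ at each $\rho$. We say that \emph{synthesis holds} for $K$ if, for every choice of the $k_\rho$, the fractions $F(s)/(s-\rho)^l$ with $l\leq k_\rho$ span a dense subspace of $\cH(k)$.
\end{definition}

Here is our main result.

\begin{theorem}\label{thmB}
There is an absolute constant $n_0$ such that synthesis fails for every number field of rank $n\geq n_0$, and in particular for every Galois field of degree at least $n_0$.

More precisely, there are a set $\Gamma$ of non-trivial zeros, with $O(T(\log T)^{-n/5})$ elements up to height $T$, and a function $G\in\cH$, with the following properties. The only poles of $G/\zeta_K$ are simple poles at the points of $\Gamma$, and $G$ is not in the closed span of the $\zeta_K(s)/(s-\rho)$, $\rho\in\Gamma$.
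\end{theorem}

For this $G$, no rearrangement, grouping or weighting of the series of residues converges to $G$, even weakly. In small rank the opposite is true. We put
\[
\theta_y(s)=\Bigl(1-\frac{(s-\frac12)^2}{y^2}\Bigr)^{-m},\qquad
S_yG(s)=F(s)\sum_\rho\Res_{w=\rho}\frac{\theta_y(w)G(w)}{F(w)(s-w)},
\]
where $y\geq4$ and $m$ is a large integer depending only on $K$. As in \cite{bur}, the zeros are grouped between consecutive terms of a fixed sequence of heights $T_j$, and the series then converges absolutely in $\cH$ (Lemma \ref{lem:sy}).

\begin{theorem}\label{thmC}
Let $n\leq2$. For every $G\in\cH$ we have, in norm,
\[
G=\lim_{M\to\infty}\frac1M\sum_{k=M+1}^{2M}S_{2^k}G .
\]
\end{theorem}

So synthesis holds for a field of any degree $d$ with group $S_d$, and for large $d$ it fails for the normal closure of that field.

\begin{remark}
The operator $G\mapsto\bigl(G(s)-G(2)F(s)/F(2)\bigr)/(s-2)$ is bounded on $\cH$. The fractions are root vectors, with eigenvalues $1/(\rho-2)$, and each $\cH(k)$ is invariant. Theorem \ref{thmB} gives an invariant subspace which is not spanned by the root vectors it contains.
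\end{remark}

\section{Summation of the series of residues}

By the argument of \cite[IX.7]{tit} there are $A>0$ and $T_j\in[j,j+1]$ with $|F(\sigma\pm iT_j)|^{-1}\ll T_j^A$ for $\frac12\leq\sigma\leq2$. With \eqref{eq:sym} this gives
\begin{equation}\label{eq:lines}
(G/F)(\sigma\pm iT_j)\ll T_j^{A+1}\|G\|\qquad(\sigma\in\RR,\ j\geq2).
\end{equation}
For $G\in\cH$ we put
\[
g(y)=\int_\RR|G(\tfrac12+it)|\,\frac{\sqrt y}{y+|t|}\,dt .
\]
Let $\Delta_1=[-2,2]$, and let $\Delta_j=\{2^{j-1}<|t|\leq2^j\}$ for $j\geq2$. By Cauchy--Schwarz, $g(2^k)\ll\sum_j2^{-|j-k|/2}\|G\|_{L^2(\Delta_j)}$. Hence $\sum_kg(2^k)^2<\infty$, and $g(y)\to0$ as $y\to\infty$.

\begin{lemma}\label{lem:sy}
The grouped series $S_yG$ converges absolutely in $\cH$, and on the critical line
\[
|S_yG-\theta_yG|\ll g(y)\,|Z(t)|\,\frac{\sqrt y}{y+|t|}.
\]
\end{lemma}

\begin{proof}
Let $\Psi=\theta_yG/F$. The zeros with ordinates between $T_j$ and $T_{j+1}$ contribute
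\[
\frac1{2\pi i}\oint\Psi(w)\,\frac{F(s)-F(w)}{s-w}\,dw,
\]
taken around the rectangle $[-1,2]\times[T_j,T_{j+1}]$, because $\Psi F$ is holomorphic inside it. The difference quotient has, as a function of $s$, an $L^2$ norm bounded by a fixed power of $|w|$. The same holds for negative ordinates. With \eqref{eq:lines} this gives absolute convergence when $m$ is large.

By \eqref{eq:lines} again, the residues of $\Psi(w)/(s-w)$ in the whole plane have sum zero. Hence
\[
S_yG(s)=\theta_y(s)G(s)-F(s)\sum_\pm\Res_{w=\frac12\pm y}\frac{\Psi(w)}{s-w}.
\]
On the circles of radius $y/2$ around $\frac12\pm y$ we have $\Psi\ll g(y)/\sqrt y$, by Cauchy's formula in $\HH^2$ and by \eqref{eq:sym}. Integrating over these circles gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
On the critical line $0\leq\theta_y\leq1$ and $\theta_y\to1$, so $\theta_yG\to G$. By \eqref{eq:mom}, $\int_{\Delta_j}|Z|^2\ll2^jj^2$. By Lemma \ref{lem:sy}, the average of the errors $S_{2^k}G-\theta_{2^k}G$ has squared norm
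\[
\ll\sum_{j\geq1}\Bigl(\sum_{k=M+1}^{2M}\frac jM\,2^{-|j-k|/2}g(2^k)\Bigr)^2\ll\sum_{k>M}g(2^k)^2,
\]
since $j/M\leq2+|j-k|$. This tends to $0$.
\end{proof}

\begin{lemma}\label{lem:dense}
For every $K$, the elements of $\cH$ which are integrable on the critical line are dense in $\cH$.
\end{lemma}

\begin{proof}
For $\sigma<\frac34$ put $\chi_-(s)=\frac1{2\pi i}\int_{\Re w=3/4}\chi(w)\,dw/(w-s)$. This function is continuous on the critical line and tends to $0$ at infinity. The function $\chi_+=\chi-\chi_-$ continues to $\sigma>\frac34$ as the negative of the same integral. Moving the line of integration slightly, we see that $\chi_+$ is bounded in $\sigma>\frac12$. Also $\chi_+(\sigma)\to0$ as $\sigma\to+\infty$.

Let $\Pi$ be the orthogonal projection onto $(\HH^2)^\perp$. Up to the reflection $s\mapsto1-s$, the operator $\Pi\cF\Pi$ is the Hankel operator with symbol $\chi_-$, and it is compact by Hartman's theorem. So the map $(f_1,f_2)\mapsto f_1+\cF f_2$ on $(\HH^2)^\perp\oplus(\HH^2)^\perp$ has closed range, its Gram operator being a compact perturbation of the identity. Passing to the adjoint,
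\[
\dist(f,\HH^2\cap\cF\HH^2)\ll\|\Pi f\|+\|\Pi\cF f\|.
\]
Take $a=\frac12+y$ and $f_y(s)=\sqrt y/(s-\frac12+y)$. Then $\Pi f_y=0$, and
\[
\Pi\cF f_y=\chi_+(a)\frac{\sqrt y}{a-s}+\Pi\Bigl(\chi_-\frac{\sqrt y}{a-s}\Bigr)\longrightarrow0\qquad(y\to\infty).
\]
So there are $G_y\in\HH^2\cap\cF\HH^2\subset\cH$ with $\|G_y-f_y\|\to0$. They are bounded in norm, and $\sqrt y\,G_y(a)\to\frac12$.

Let $G\in\cH$. Since $\sqrt y\,G(a)\ll g(y)$, the number $\alpha_y=G(a)/G_y(a)$ tends to $0$. The function $(G-\alpha_yG_y)(s)\,y/(a-s)$ belongs to $\cH$, is integrable on the line, and tends to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The two systems are biorthogonal after a triangular change at each $\rho$, so both are minimal. If all the evaluators vanish at $G$, then $G/F$ is entire. It has polynomial growth by \eqref{eq:lines} and the maximum principle, and it tends to $0$ as $\sigma\to+\infty$. So $G=0$. Finally, if $G\in\cH$ is integrable on the line, then $g(y)\ll y^{-1/2}$, and $S_yG\to G$ by Lemma \ref{lem:sy} and \eqref{eq:mom}. By Lemma \ref{lem:dense} the fractions are complete.
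\end{proof}

\section{Large values on the critical line}

\begin{note}
From now on $\varepsilon$ is a small absolute constant, $n\geq1/\varepsilon$, and $T$ is large in terms of $K$. We put
\[
L=\log T,\qquad\ell=\log L,\qquad\lambda=L^n .
\]
We write $X\lesssim Y$ for $X\leq\lambda^{C\varepsilon}Y$ with an absolute constant $C$. Since $L\leq\lambda^\varepsilon$, this notation absorbs absolute powers of $L$. A quantity is \emph{negligible} if it is $O_A(L^{-A})$ for every $A$. A set is negligible if its measure divided by $T$ is negligible.
\end{note}

We cut $[T,2T]$ into $N=\lfloor T/L\rfloor$ equal \emph{cells} $I_1,\dots,I_N$, and continue the subdivision on both sides. Let $Z_j=1+\max_{I_j}|Z|$.

\begin{lemma}\label{lem:cells}
For cells in $[T/2,3T]$, for $t\in I_j$ and for $\frac12+\frac1L\leq\sigma\leq1$, both $L\,|F(\sigma+it)|$ and $|Z'(t)|$ are $\ll L^2(Z_{j-1}+Z_j+Z_{j+1})$. Moreover $\sum_jZ_j^9\ll TL^{O_K(1)}$, the sum being over these cells.
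\end{lemma}

\begin{proof}
Cauchy's formula for $F(w)e^{(w-s)^2}$ in the strip $\frac12\leq\Re w\leq2$ gives
\[
F(\sigma+it)\ll1+L\int_\RR|Z(u)|e^{-(u-t)^2}du .
\]
The range $|u-t|\geq L/2$ contributes $O(1)$. By the Riemann hypothesis, the modulus of the completed (entire) zeta function increases with $|\sigma-\frac12|$. So Stirling's formula gives
\begin{equation}\label{eq:mono}
|F(\sigma'+it)|\ll|F(\sigma+it)|\,e^{O((\sigma-1/2)L)}\qquad(|\sigma'-\tfrac12|\leq\sigma-\tfrac12).
\end{equation}
We take $\sigma=\frac12+\frac1L$. Cauchy's inequality then bounds $Z'$, and H\"older's inequality with \eqref{eq:mom} bounds the ninth moment.
\end{proof}

\begin{proposition}\label{prop:large}
\textup{(A)} Let $r\leq4$ and $0\leq q_1,\dots,q_r\leq2$. Let $a_1,\dots,a_r$ be integers with $|a_i|\leq\lambda$, at mutual distances at least $2$. Then
\[
\sum_{j=1}^N\ \prod_{i=1}^rZ_{j+a_i}^{q_i}\lesssim N\lambda^{(q_1^2+\dots+q_r^2)/4}.
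\]
\textup{(B)} For all but $o(N)$ of the indices $1\leq j\leq N$ there is an $i$ with $|i-j|\leq\lambda^{1/4+\varepsilon}$ and $Z_i\geq\lambda^{1/2-2\varepsilon}$.
\end{proposition}

The method of proof is that of Selberg and Soundararajan \cite{sound}. For $\zeta$, results of type (B) are due to Arguin, Ouimet and Radziwi\l\l\ \cite{aor}.

\begin{proof}
We use the estimate \cite[Lemma 3]{sound}, valid for $X^k\leq T/L$:
\begin{equation}\label{eq:sound}
\int_T^{2T}\Bigl|\sum_{p\leq X}c_pp^{-it}\Bigr|^{2k}dt\ll T\,k!\Bigl(\sum_{p\leq X}|c_p|^2\Bigr)^k .
\end{equation}

\emph{Reduction to a sum over primes.} Let $v=\ell/\sqrt{\log\ell}$, $x=T^{1/v}$ and $\sigma_1=\frac12+1/\log x$. Selberg's formula \cite[XIV.21]{tit} holds for $\zeta_K$ with the same proof. Integrated over $\sigma\geq\sigma_1$, it gives
\[
\log|F(\sigma_1+it)|=\Re\sum_{\nu\leq x^2}\frac{\Lambda_x(\nu)}{\nu^{\sigma_1+it}\log\nu}
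+O\Bigl(\frac1{\log x}\Bigl|\sum_{\nu\leq x^2}\frac{\Lambda_x(\nu)}{\nu^{\sigma_1+it}}\Bigr|+v\Bigr).
\]
Here $\Lambda_x(\nu)$ is the coefficient of $-F'/F$, multiplied by a weight in $[0,1]$ which equals $1$ for $\nu\leq x$. Put $Y_0=e^{\ell^2}$, $Y_1=T^{1/\ell^{10}}$ and
\[
P(t)=\Re\sum_{Y_0<p\leq Y_1}a(p)p^{-\sigma_1-it}.
\]
Cubes and higher powers of primes contribute $O(1)$. The other primes, the squares of primes, and the error term give finitely many sums as in \eqref{eq:sound} (with $2t$ in place of $t$ for the squares), each with $\sum|c_p|^2\ll\log\ell$. Take $k=\lfloor v/4\rfloor$. Each of these sums exceeds $\ell/\log\ell$ on a set of measure $\ll T\ell^{-k/2}$, which is negligible. Thus, outside a negligible subset of $[T/2,3T]$,
\begin{equation}\label{eq:FP}
\log|F(\sigma_1+it)|=P(t)+o(\ell).
\end{equation}

\emph{Comparison with Gaussian variables.} Let $b_1,\dots,b_r$ be real numbers with $|b_i|\leq\lambda^2$, at mutual distances at least $1$. Let $X=(P(t+b_i))_{i\leq r}$, with $t$ uniform in $[T,2T]$. For $\xi\in\RR^r$ with $|\xi|\leq\ell$, we have $\xi\cdot X=\Re\sum c_pp^{-it}$ with $c_p\ll\ell p^{-1/2}$. Expand $e^{i\xi\cdot X}$ to the order $2k$, where now $k=\lfloor\ell^5\rfloor$. By \eqref{eq:sound} the remainder has mean $\ll(O(\ell^3)/k)^k$. Since $Y_1^k=T^{o(1)}$, the moments of lower order agree, up to $O(T^{-1/2})$, with those obtained by replacing the $p^{-it}$ by independent uniform phases. The remainder bound holds in that model too. So, up to negligible errors, the mean of $e^{i\xi\cdot X}$ equals $\prod_pJ_0(|c_p|)$, and hence equals $\exp(-\frac14\sum|c_p|^2)$. This is the characteristic function of the centered Gaussian vector with covariances
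\[
C_{ii'}=\frac12\sum_{Y_0<p\leq Y_1}a(p)^2p^{-2\sigma_1}\cos\bigl((b_i-b_{i'})\log p\bigr).
\]
By \eqref{eq:pit} and partial summation, $C_{ii}=(\frac12+o(1))n\ell$, and $C_{ii'}=o(1)$ for $i\neq i'$.

Add to $X$ an independent standard Gaussian vector $\mathcal N$. By Fourier inversion, the density of $X+\mathcal N$ differs by a uniformly negligible amount from the centered Gaussian density with covariance $C+I$. The latter has negligible mass outside the ball of radius $\ell^2$. So the total variation distance between the two laws is negligible.

\emph{Proof of} (A). By the ninth moment bound, there is $U=U(K)$ such that the terms with some $Z_{j+a_i}>\lambda^U$ contribute $O(N)$. We split the other terms according to the dyadic sizes of the $Z_{j+a_i}$. Since $qu-u^2\leq q^2/4$, it is enough to prove, for $\varepsilon\leq u_i\leq U$ and any $r\leq4$, that
\begin{equation}\label{eq:count}
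\#\{j:Z_{j+a_i}\geq\lambda^{u_i}\text{ for all }i\}\lesssim N\lambda^{-\sum u_i^2}.
\end{equation}
On the line $\sigma=\sigma_1$ we have $F'/F\ll L^2$, from the partial fraction formula. Let $j$ be counted in \eqref{eq:count}. By \eqref{eq:mono}, there are multiples $b_i$ of $L^{-2}$ such that
\[
\log|F(\sigma_1+i(t+b_i))|\geq u_in\ell-o(\ell)\qquad(i\leq r)
\]
for all $t$ in the initial segment of $I_j$ of length $L^{-2}$. Each $b_i$ comes from a list of $O(L^3)$ values which depends only on $a_i$, and the $b_i$ are at mutual distances at least $1$. For fixed $b_i$, \eqref{eq:FP} and the Gaussian comparison show that these inequalities hold on a set of measure at most $T\lambda^{-\sum u_i^2+o(1)}$. (We use that all coordinates of $\mathcal N$ are positive with probability $2^{-r}$.) This gives \eqref{eq:count}.

\emph{Proof of} (B). Let $\Phi$ be the standard normal distribution function. Let $B=\lfloor\lambda^{1/4+\varepsilon}\rfloor$ and
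\[
Y(t)=\sum_{b=1}^B\Phi\bigl(P(t+b)-\tfrac12n\ell\bigr).
\]
Let $\kappa=\lambda^{-1/4+o(1)}$ be the probability that a centered Gaussian variable of variance $C_{11}+1$ exceeds $\frac12n\ell$. Each term of $Y$ has mean $(1+o(1))\kappa$. The product of two different terms has mean $(1+o(1))\kappa^2$. Indeed, as $C_{12}=o(1)$, the joint Gaussian density on $[0,n\ell]^2$ is $1+o(1)$ times the product of its marginals, and values above $n\ell$ have probability $o(\kappa^2)$.

Since $B\kappa\to\infty$, Chebyshev's inequality gives $Y(t)\geq1$ outside a set of measure $o(T)$. When $Y(t)\geq1$, some $P(t+b)$ is at least $\frac12n\ell-o(\ell)$. By \eqref{eq:FP} and Lemma \ref{lem:cells}, outside a further negligible set, the cell of $t+b$ or a neighbouring cell then has $Z_i\geq\lambda^{1/2-2\varepsilon}$.
\end{proof}

\section{A rational multiplier on a dyadic interval}

We now multiply $Z$ by a rational function whose zeros are at peaks of $|Z|$ and whose poles are at zeros of $Z$. What matters in the next statement is that the two exponents in (iii) have a negative sum.

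\begin{proposition}\label{prop:block}
Let $0\leq\mu\leq\frac12\log2$. There are $\lesssim T\lambda^{-0.24}$ pairs $(z,\gamma)$, with $T<z<\gamma<2T$, such that the following holds. The $\gamma$'s are distinct zeros of $Z$. The $z$'s are at mutual distances at least $1$, and $Z(z)\neq0$. The functions
\[
h_T(t)=\prod\frac{t-z}{t-\gamma},\qquad\varphi_T=\sum\mathbf 1_{(z,\gamma)}
\]
satisfy:
\begin{enumerate}
\item[(i)] $\varphi_T\ll1$ and $\int2\varphi_T(x)\,dx/x=\mu+O(L^{-2})$;
\item[(ii)] $|h_T(t)|\asymp1$ for real $t\notin(T,2T)$;
\item[(iii)] $\displaystyle\int_T^{2T}|Zh_T|^2\,dt\lesssim T\lambda^{0.7498}$ and $\displaystyle\sum_z|Z(z)h_T'(z)|^{-2}\lesssim T\lambda^{-0.75}$.
\end{enumerate}
\end{proposition}

The proof takes up this section. We first remove the high peaks of $Z$ by means of short pairs. We then lengthen some of the pairs so as to reach the value $\mu$. We take the length of a cell as the unit of length, which changes derivatives and integrals by factors that $\lesssim$ absorbs. We write $[t]$ for the index of the cell of $t$. By the Riemann--von Mangoldt formula every cell contains a zero of $Z$. We put
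\[
V=\lambda^{0.49},\qquad d=\lambda^{0.13},\qquad D=dL^2,\qquad R=\lceil100\lambda^{1/4+\varepsilon}\rceil .
\]
For $b>0$, let $k_b(x)=b/(1+|x|)$ if $|x|\leq b+2$, and $k_b(x)=0$ otherwise.

\subsection*{The peaks}
A cell is \emph{high} if $Z_j\geq V$. The indicator of this condition is at most $(Z_j/V)^{0.98}$. So each cell which is required to be high brings a factor $\lambda^{-0.2401}$ in Proposition \ref{prop:large}(A).

We go through the high cells in decreasing order of $Z_j$, and select each one unless it is adjacent to a cell already selected. In each selected cell we take a point $z$ where $|Z|$ is largest, and call it a \emph{peak}. Every high cell is then equal or adjacent to a selected cell with at least as large a value. A peak is \emph{treated} if it is at distance at least $\lambda$ from $T$ and $2T$, and there are at most $4$ peaks, itself included, within distance $D$ of it. The treated peaks are the points $z$ of the proposition. Their number is $\lesssim N\lambda^{-0.24}$, and an interval of length $D$ contains at most $4$ of them.

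Put $\omega^0_j=Z_j/d$ if $|j-[z]|\leq1$ for some treated $z$, and $\omega_j^0=Z_j$ otherwise. Put $\omega_j=\max_{|i-j|\leq2}\omega_i^0$. We claim that
\begin{equation}\label{eq:omega}
\sum_j\omega_j\lesssim N\lambda^{0.2499},\qquad\sum_j\omega_j^2\lesssim N\lambda^{0.74}.
\end{equation}
It is enough to bound $\sum(\omega_j^0)^q$ for $q=1,2$. There are four kinds of cells.
\begin{itemize}
\item If a cell is not high, then $Z_j^q\leq Z_j^{0.98}V^{q-0.98}$. By (A) these cells give $N\lambda^{0.2499}$ and $N\lambda^{0.7399}$.
\item The cells with $|j-[z]|\leq1$ for a treated $z$ give $N\lambda^{q^2/4}d^{-q}$, that is $N\lambda^{0.12}$ and $N\lambda^{0.74}$.
\item The $O(\lambda)$ cells near $T$ and $2T$ give $o(N)$, by H\"older's inequality and the ninth moment.
\item For any other high cell there are three selected cells at distances between $2$ and $D+2$ from it. By (A) these high cells give $N(D\lambda^{-0.2401})^3\lambda^{q^2/4}\lesssim N\lambda^{q^2/4-0.33}$.
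\end{itemize}
This proves \eqref{eq:omega}.

\subsection*{Short pairs}
For each treated $z$ in turn, we choose $W_z$ among the seven intervals $[z+5id,z+(5i+1)d]$, $1\leq i\leq7$. We require it to be at distance at least $d$ from all treated peaks and from the intervals already chosen. This is possible: at most three other peaks and their three intervals can interfere, and each of these excludes at most one candidate. Averaging over the cells contained in $W_z$, we find a zero $\gamma\in W_z$ of $Z$ with
\begin{equation}\label{eq:Omega}
\sum_j\omega_jk_d(j-[\gamma])\lesssim\Omega_z:=\sum_{|j-[z]|\leq40d}\omega_j^0 .
\end{equation}

Let $h_1(t)=\prod(t-z)/(t-\gamma)$, over these pairs. For real $t$, a factor with $|t-z|>100d$ has logarithm $O(d/|t-z|)$. These logarithms add up to $O(1+Ld/D)=O(1)$. There are at most four other factors, and the poles are at mutual distances at least $d$. Hence $|h_1|\asymp1$ outside $(T,2T)$, and
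\begin{gather}
|h_1(t)|\ll\min\Bigl(1,\frac{\dist(t,\{z\})}d\Bigr)\max\Bigl(1,\frac d{\dist(t,\{\gamma\})}\Bigr),\label{eq:h1up}\\
|h_1'(z)|\gg\frac1d\prod_{0<|z'-z|\leq100d}\frac{|z-z'|}d,\label{eq:h1low}
\end{gather}
where $z'$ runs over treated peaks.

Put $\omega_j'=\omega_j\bigl(1+\sum_\gamma k_d(j-[\gamma])\bigr)$. Then
\begin{equation}\label{eq:sup1}
\sup_{I_j}|Zh_1|\lesssim\omega_j'.
\end{equation}
This follows from \eqref{eq:h1up} unless $|j-[\gamma]|\leq1$ for some pole $\gamma$. In that case we use $Z(\gamma)=0$ and the bound for $Z'$ in Lemma \ref{lem:cells}. They give $|Z(t)/(t-\gamma)|\lesssim\max_{|i-j|\leq2}Z_i=\omega_j$, the equality holding because $\gamma$ is far from the treated peaks.

The ranges of summation in \eqref{eq:Omega} have bounded overlap. So
\[
\sum\omega_j'\lesssim\sum\omega_j,\qquad\sum(\omega_j')^2\lesssim\sum\omega_j^2+\sum_z\Omega_z^2 .
\]
To bound $\Omega_z^2$, we first separate the terms with $|j-[z]|\leq1$, and then expand the square of what remains. The separated terms, and the products of equal or adjacent cells, contribute $\ll\sum\omega_j^2$ in all. The other products involve three cells at mutual distances at least $2$, one of which (that of $z$) is high. By (A) they contribute $\lesssim Nd^2\lambda^{1/2-0.2401}\leq N\lambda^{0.52}$. Therefore
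\begin{equation}\label{eq:omega1}
\sum_j\omega_j'\lesssim N\lambda^{0.2499},\qquad\sum_j(\omega_j')^2\lesssim N\lambda^{0.74}.
\end{equation}

Finally we sort the treated peaks $z$ by the number $r-1\leq3$ of peaks $z'$ in \eqref{eq:h1low} and by the differences $a_i=[z']-[z]$. We apply (A) and sum $\prod a_i^{-2}$ over these differences. Since $|Z(z)|\geq V/2$, we obtain
\begin{equation}\label{eq:dual1}
\sum_z|Z(z)h_1'(z)|^{-2}\lesssim NV^{-2}\sum_{r=1}^4(d^2\lambda^{-0.2401})^r\lesssim N\lambda^{-0.9}.
\end{equation}

\subsection*{Long pairs}
We divide $[T,2T]$, apart from a margin of length between $\lambda$ and $2\lambda$ at each end, into \emph{windows} $J$ of $R$ cells. A window is \emph{good} if:
\begin{itemize}
\item[(a)] it contains, at a distance between $0.09R$ and $0.21R$ from its left end, a peak $z_J$ with $Z_{[z_J]}\geq\lambda^{1/2-2\varepsilon}$ and with no other peak within distance $\lambda^{0.22}$;
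\item[(b)] the sum of the $\omega_j'$ over the concentric interval $3J$ is at most $LR$ times the mean value of $\omega'$.
\end{itemize}
The good windows cover a proportion $1-o(1)$ of $[T,2T]$. For (b) this is Markov's inequality. For (a), Proposition \ref{prop:large}(B) provides a peak of the required size and position in almost every window. By (A), the number of peaks of that size with another peak within $\lambda^{0.22}$ is $\lesssim N\lambda^{-1/4+0.22-0.2401}$, and this is $o(N/R)$. Note that $z_J$ is treated. Its pole $\gamma_J$ lies in the first quarter of $J$.

We must distribute the lengths among the good windows in such a way that the missing windows do not make the product large. For this we use the Ahlfors function of the union $E$ of the good windows, which is classical in the theory of analytic capacity:
\[
f(w)=\tanh\Bigl(\frac14\int_E\frac{dx}{x-w}\Bigr).
\]
For $\Im w>0$ the argument of $\tanh$ has its imaginary part in $(0,\pi/4)$, so $|f|<1$ and $\Im f>0$. Also $f$ is real on $\RR\setminus E$, and $f(w)\sim-|E|/(4w)$ at infinity. Therefore
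\[
f(w)=\frac1\pi\int_E\frac{\Im f(x+i0)}{x-w}\,dx,\qquad\int_E\Im f(x+i0)\,dx=\frac\pi4|E| .
\]
It follows that $\int2\Im f(x+i0)\,dx/x\geq\frac\pi4-o(1)>\log2$. So some constant multiple $\psi$ of $\Im f(x+i0)$, supported in $E$, satisfies
\begin{equation}\label{eq:psi}
0\leq\psi\leq\tfrac12,\qquad\int2\psi(x)\frac{dx}x=\mu,\qquad\Bigl|\int\frac{\psi(x)\,dx}{x-w}\Bigr|\leq\frac\pi2\quad(w\notin\RR).
\end{equation}

Let $m_J=\int_J\psi$, so that $m_J\leq R/2$. If $m_J<R/L^2$ we do nothing in $J$. Otherwise we replace $\gamma_J$ by a zero
\[
\gamma_J'\in[\gamma_J+m_J,\ \gamma_J+m_J+R/L^2]
\]
of $Z$. This interval lies in the first four fifths of $J$. More than half of its cells are at distance at least $d$ from all zeros and poles of $h_1$, since $R/L^2$ is much larger than $D$. Averaging over these cells, and using (b) and \eqref{eq:omega1}, we can choose $\gamma_J'$ in one of them with
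\begin{equation}\label{eq:long}
\sum_j\omega_j'k_R(j-[\gamma_J'])\lesssim R\lambda^{0.2499}.
\end{equation}
This completes the choice of the pairs. We have $h_T=h_1h_2$, where
\[
h_2(t)=\prod_J\frac{t-\gamma_J}{t-\gamma_J'},
\]
the product being over the windows in which the pole was moved.

\begin{proof}[Proof of Proposition \ref{prop:block}]
A point lies in at most four short intervals $(z,\gamma)$ and in at most one interval $(\gamma_J,\gamma_J')$. The short intervals have total length $\ll Nd/D=N/L^2$. In each window the added length is $m_J+O(R/L^2)$. So (i) follows from \eqref{eq:psi}.

Let $t$ be real, and let $J$ be a window at distance $\delta\geq R$ from $t$. The logarithm of its factor in $h_2$ (taken to be $0$ if there is no such factor) is
\[
-\int_J\frac{\psi(x)\,dx}{x-t}+O\Bigl(\frac{R^2}{\delta^2}+\frac R{L^2\delta}\Bigr).
\]
The errors add up to $O(1)$. The sum of the integrals differs by $O(1)$ from the integral in \eqref{eq:psi} at $w=t+iR$, so it is bounded too. There are $O(1)$ remaining windows. The $\gamma_J$ are at mutual distances $\gg R$, and so are the $\gamma_J'$. Hence
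\begin{equation}\label{eq:h2}
\min\Bigl(1,\frac{\dist(t,\{\gamma_J\})}R\Bigr)\ll|h_2(t)|\ll\max\Bigl(1,\frac R{\dist(t,\{\gamma_J'\})}\Bigr).
\end{equation}
With the estimate for $h_1$, this gives (ii).

From \eqref{eq:sup1} and \eqref{eq:h2} we get
\[
\sup_{I_j}|Zh_T|\lesssim\omega_j'\Bigl(1+\sum_Jk_R(j-[\gamma_J'])\Bigr).
\]
When $|j-[\gamma_J']|\leq1$ we argue as for \eqref{eq:sup1}, using $Z(\gamma_J')=0$ and the fact that $h_1\ll1$ there. By \eqref{eq:omega1} and \eqref{eq:long}, the squares of these bounds add up to
\[
\lesssim N\lambda^{0.74}+\frac NR\,(R\lambda^{0.2499})^2\lesssim N\lambda^{0.7498}.
\]
This is the first half of (iii).

At a peak $z_J$ whose pole was moved, \eqref{eq:h1low} and \eqref{eq:h2} give $|h_T'(z_J)|\gg d^{-1}\cdot d/R=1/R$. So these peaks contribute
\[
\ll\frac NR\,R^2\lambda^{-1+4\varepsilon}\lesssim N\lambda^{-0.75}
\]
to the second sum in (iii). By (a), every other treated peak $z$ is at distance at least $\frac12\lambda^{0.22}$ from the zeros of $h_2$, so that $|h_2(z)|^{-2}\lesssim\lambda^{0.06}$. By \eqref{eq:dual1} these other peaks contribute $\lesssim N\lambda^{-0.84}$.
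\end{proof}

\section{Completion of the proof of Theorem \ref{thmB}}

We return to the ordinary unit of length. Let $\beta=0.37495$, so that $2\beta$ is midway between $0.7498$ and $0.75$. For each large integer $k$ we apply Proposition \ref{prop:block} with
\[
T=2^k,\qquad\mu=\mu_k=\tfrac12\log2-\beta n\log(1+1/k).
\]
Then $\lambda\asymp k^n$. We put
\[
H_k(t)=\prod\frac{1-t^2/z^2}{1-t^2/\gamma^2}=e^{\mu_k+O(k^{-2})}h_T(t)h_T(-t),\qquad h=\prod_kH_k .
\]
Away from $\pm[T,2T]$ we have
\begin{equation}\label{eq:logH}
\log H_k(t)=\int\varphi_T(x)\Bigl(\frac2x-\frac1{x-t}-\frac1{x+t}\Bigr)dx .
\end{equation}
This is $O(|t|^2/T^2)$ for $|t|\leq T/2$, and it is $\mu_k+O(k^{-2}+T^2/|t|^2)$ for $|t|\geq4T$. So $h$ is an even meromorphic function with simple zeros $\pm z$ and simple poles $\pm\gamma$, and $|h(iy)|\to\infty$ as $y\to\pm\infty$. By \eqref{eq:logH} and (i), $\arg h$ is bounded in the upper and lower half-planes. Hence $h$ and $1/h$ belong to the Smirnov class of each half-plane. Using (ii) for $h_T(-t)$ and for the neighbouring values of $k$, we also get
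\[
|h(t)/h_T(t)|\asymp\exp\Bigl(\sum_{k'<k}\mu_{k'}\Bigr)\asymp T^{1/2}\lambda^{-\beta}\qquad(T\leq t\leq2T).
\]
Now (iii) shows that both of the quantities
\begin{equation}\label{eq:both}
\int_T^{2T}\frac{|Z(t)h(t)|^2}{t^2}\,dt\qquad\text{and}\qquad\sum_{T<z<2T}|Z(z)h'(z)|^{-2}
\end{equation}
are at most $\lambda^{-0.0001+C\varepsilon}$, with $C$ absolute. We fix $\varepsilon$ so small that the preceding sections apply and $C\varepsilon\leq0.00005$. We then take $n_0\geq\max(1/\varepsilon,120000)$. For $n\geq n_0$, both quantities in \eqref{eq:both} are $O(k^{-6})$.

Let $\Gamma$ be the set of the points $\frac12+i\gamma$, where $\gamma$ now runs over all the poles of $h$. By Proposition \ref{prop:block} it has the stated counting function. Let $z_0$ be a zero of $h$, and define
\[
G(\tfrac12+it)=\frac{Z(t)h(t)}{t-z_0}\qquad(t\in\CC).
\]
By \eqref{eq:both}, $G$ is square integrable on the critical line. Also $\frac{s-1}sG(s)$ is in the Smirnov class of $\sigma>\frac12$, so $G\in\frac s{s-1}\HH^2$. As $h$ is even, $-\cF G$ is given by the same formula with $-z_0$ in place of $z_0$. Hence $G\in\cH$. The poles of $G/F$ are simple and are the points of $\Gamma$.

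It remains to separate $G$ from the fractions. We use a linear form of the kind introduced by Hamburger and de~Branges in weighted approximation:
\[
\Lambda(f)=\sum_{h(z)=0}\frac{f(\frac12+iz)}{Z(z)h'(z)}\qquad(f\in\cH).
\]
By \eqref{eq:bessel} and \eqref{eq:both}, the absolute values of the terms with $2^k<|z|<2^{k+1}$ add up to $\ll(k\cdot k^{-6})^{1/2}\|f\|$. So $\Lambda$ is continuous on $\cH$. Only the term $z=z_0$ contributes to $\Lambda(G)$, and $\Lambda(G)=1$.

Taking for $f$ a fraction $F(s)/(s-\rho)$, we see that $\sum|z\,h'(z)|^{-1}<\infty$. So the function
\[
\frac1{h(t)}-\sum_z\frac1{h'(z)(t-z)}
\]
is entire. It belongs to the Smirnov class of both half-planes, as the sum is a Cauchy transform. By Krein's theorem (see \cite[\S7]{bur}) it has minimal exponential type. It tends to $0$ at both ends of the imaginary axis, so it vanishes identically by the Phragm\'en--Lindel\"of principle. We evaluate it at a pole $\gamma$ of $h$. With $\rho=\frac12+i\gamma$ this gives
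\[
\Lambda\Bigl(\frac{F(s)}{s-\rho}\Bigr)=\sum_z\frac1{i(z-\gamma)h'(z)}=0\qquad(\rho\in\Gamma).
\]
So $G$ is not in the closed span of these fractions, and Theorem \ref{thmB} is proved. \qed

\section{Conclusion}

At the end of \cite{bur}, Burnol asks whether the completeness theorems are specific enough to say something about zeta functions, since much of their content holds for all Sonine functions. Theorem \ref{thmA} is indeed the same for every field. Synthesis is more sensitive. The fields of Theorems \ref{thmB} and \ref{thmC} all have an Euler product, a functional equation and the Riemann hypothesis, and they may have the same Gamma factors. What separates them is the mean square of $a(p)$, which governs the large values of $\zeta_K$ on the critical line.

We have not found where the transition takes place. Our constant $n_0$ is very large, and the ranks $3\leq n<n_0$ remain open. The proof of Theorem \ref{thmC} stops at $n=2$, because the error at height $2^k$ has size $k^{n/2}$ and only about $k$ dyadic scales are available for averaging it. The first case to decide is that of a cyclic cubic field.

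\end{document}
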